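\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{{\mathcal D}}
\newcommand\A{{\mathcal A}}
\newcommand\G{{\mathcal G}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\res{\operatorname{res}}
\newcommand\ord{\operatorname{ord}}
\newcommand\adj{\operatorname{adj}}
\newcommand\diag{\operatorname{diag}}

\title[Discrete Sobolev polynomials and differential equations]{Discrete Sobolev orthogonal polynomials satisfying differential equations: classification and minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

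\begin{document}

\begin{abstract}
We determine all the discrete Sobolev bilinear forms whose orthogonal polynomials are eigenfunctions of a differential operator of finite order. The positive measure, the mass points and the mass matrix are arbitrary. The only solutions are the classical forms and the Laguerre-Sobolev and Jacobi-Sobolev forms of Dur\'an and de la Iglesia. In the Jacobi case we also find, for every choice of the mass matrices, the whole algebra of differential operators. We deduce that the order obtained by those authors is generically minimal, and that a reflection symmetry lowers it from $2d+2$ to $d+2$, for matrices of any size.
\end{abstract}

\maketitle

\section{Introduction and main results}

In 1938 H.L. Krall \cite{Kr} asked which orthogonal polynomials are eigenfunctions of a differential operator of finite order. For positive measures the answer is that the measure is a classical weight, possibly with Dirac deltas at those endpoints where the exponent of the weight belongs to $\NN=\{0,1,\ldots\}$. Kwon and Lee \cite{KL} proved this for compactly supported measures. The general case was settled very recently by Castillo and Shapiro \cite{CS}, who also treat sequences with no positive measure. Castillo \cite{Ca} then classified the eigenpolynomials for which multiplication by $x$ gives a recurrence relation of any fixed length, and described their algebras of operators when this relation has more than three terms.

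The same question has been studied for Sobolev orthogonality since the 1990s (see \cite{JKLL,KKB,Ba,Ma}). Here multiplication by $x$ is no longer symmetric, and the recurrence relations on which \cite{CS,Ca} rest are not available. The most general existence theorems are those of Dur\'an and de la Iglesia \cite{DI1,DI2}. In \cite{DI2} they add to the Jacobi weight a Sobolev term at each endpoint, given by an arbitrary matrix. Assuming that the exponent at each endpoint with a nonzero matrix is in $\NN$, they construct an operator of order $2d+2$, where $d$ is the sum of the weighted ranks of the two matrices. On the basis of computations, they expect this order to be minimal except for special values of the data, and to drop under a reflection symmetry.

In this paper we turn their existence theorem into a classification, for an arbitrary positive measure. We then replace their bound for the order by a description of all the operators, and confirm both expectations.

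Write $\PP=\CC[x]$, $\PP_n$ for the polynomials of degree at most $n$, and $\partial=d/dx$. A \emph{discrete form} is a finite sum
$$
S(p,q)=\sum_{c,c'\in\CC}\ \sum_{i,j\ge0}M_{i,j}^{c,c'}p^{(i)}(c)q^{(j)}(c'),\qquad M_{i,j}^{c,c'}\in\CC.
$$
If only one point $c$ occurs, we call it a discrete form \emph{at} $c$. Let $\mu$ be a positive measure on $\RR$ with finite moments and infinite support, and put
\begin{equation}\label{form}
\langle p,q\rangle=\int pq\,d\mu+S(p,q).
\end{equation}
We always assume that \eqref{form} is nondegenerate on every $\PP_n$. Equivalently, it has (left) orthogonal polynomials $q_n$: $\deg q_n=n$, $\langle q_n,\PP_{n-1}\rangle=0$ and $\langle q_n,q_n\rangle\ne0$.

\begin{theorem}\label{th1}
The following conditions are equivalent.
\begin{enumerate}
\item The polynomials $(q_n)_n$ are eigenfunctions of a differential operator of finite positive order.
\item Up to a real affine change of variable and a positive factor, the form \eqref{form} is one of
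\begin{align}
&\int_{\RR}pq\,e^{-x^2}dx,\nonumber\\
&\int_0^\infty pq\,x^ae^{-x}dx+S_0(p,q),\label{lag}\\
&\int_{-1}^1pq\,(1-x)^a(1+x)^bdx+S_1(p,q)+S_{-1}(p,q).\label{jac}
\end{align}
Here $a,b>-1$ and $S_c$ is a discrete form at $c$. The forms $S_0$ and $S_1$ vanish unless $a\in\NN$, and $S_{-1}$ vanishes unless $b\in\NN$.
\end{enumerate}
\end{theorem}

The new implication is (1)$\Rightarrow$(2). For $S=0$ it is the positive case of the theorem of \cite{CS}.

Our remaining results concern the form \eqref{jac} in Theorem \ref{th1}, with $S=S_1+S_{-1}\ne0$, and require some notation. Let $P_n$ be the Jacobi polynomials with $P_n(1)=\binom{n+a}{n}$, and $h_n$ their squared norms. With $\omega=a+b+1$ they satisfy
$$
DP_n=\theta_nP_n,\qquad D=(x^2-1)\partial^2+((\omega+1)x+a-b)\partial,\qquad\theta_n=n(n+\omega).
$$
We write $\CC[\theta]$ for the polynomials in $n$ that are polynomials in $\theta_n$, that is, those invariant under $n\mapsto-n-\omega$.

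Let $r_\pm$ be the rank of $S_{\pm1}$ and $r=r_++r_-$. Factor $S_{\pm1}(p,q)=\varphi_\pm(p)\psi_\pm(q)$, where $\varphi_\pm$ is a row and $\psi_\pm$ a column of $r_\pm$ linearly independent functionals supported at $\pm1$. Joining them into a row $\varphi$ and a column $\psi$ of length $r$, we have $S(p,q)=\varphi(p)\psi(q)$. Put
$$
J=\diag(I_{r_+},-I_{r_-}),\qquad E(n)=\diag\left(\tbinom{n+a}{a}I_{r_+},\tbinom{n+b}{b}I_{r_-}\right).
$$
Empty blocks are omitted, so $E$ is a polynomial in $n$. The hypergeometric representation of $P_n$ gives
\begin{equation}\label{der}
P_n^{(i)}(1)=\frac{P_n(1)}{2^i(a+1)_i}\prod_{l=0}^{i-1}(\theta_n-\theta_l),
\end{equation}
and the same formula holds at $-1$ with $(-2)^i(b+1)_i$ in the denominator. Hence there are a polynomial row $u$ and a polynomial column $v$ with
\begin{equation}\label{uv}
\varphi(P_n)=u(\theta_n)E(n)J^n,\qquad\psi(P_n)=J^nE(n)v(\theta_n).
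\end{equation}
Define
\begin{equation}\label{defT}
T(n)=J^n\Big(I+\sum_{k<n}\frac{\psi(P_k)\varphi(P_k)}{h_k}\Big)J^n,\qquad\tau(n)=\det T(n).
\end{equation}
We will see that $T$ is a polynomial in $n$ and that $\deg\tau=2d$, where $d=d_++d_-$ is defined as follows. The order of a functional supported at a point is that of the highest derivative occurring in it. Let $K$ and $K'$ be the sets of orders of the nonzero functionals $S_1(\cdot,q)$ and $S_1(p,\cdot)$, respectively. Then
$$
d_+=r_+(a+1)+\sum_{i\in K}i+\sum_{j\in K'}j,
$$
and $d_-$ is obtained in the same way from $S_{-1}$ and $b$. These are the weighted ranks of \cite{DI2}, where $a=\alpha-m_2$ and $b=\beta-m_1$. (That paper also allows an exponent below $-1$ at an endpoint without masses; we keep $a,b>-1$.)

For a sequence $\lambda$, let $L_\lambda$ be the linear operator on $\PP$ defined by $L_\lambda q_n=\lambda(n)q_n$. Let $\Lambda$ be the algebra of those $\lambda$ for which $L_\lambda$ is a differential operator of finite order.

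\begin{theorem}\label{th2}
A sequence $\lambda$ belongs to $\Lambda$ if and only if $\lambda\in\CC[\theta]$ and the equation
\begin{equation}\label{eqZ}
Z(n)-JZ(n-1)J=(\lambda(n)-\lambda(n-1))T(n)^{-1}
\end{equation}
has a rational matrix solution $Z$ such that $u(\theta_n)EZE^{-1}$ and $E^{-1}ZEv(\theta_n)$ are polynomials in $n$. In that case $L_\lambda$ is given by \eqref{oper}, and its order is the degree of $\lambda$ in $n$.
\end{theorem}

This reduces the computation of $\Lambda$, and so of the minimal order, to one finite linear system (Remark \ref{finite}). In most cases the system can be solved. By a \emph{string} we mean a maximal set $\{n_0,n_0+1,\ldots,n_0+k\}$, $k\ge0$, of zeros of $\tau$.

\begin{corollary}\label{cor}
Let $\Lambda_0=\{\lambda\in\CC[\theta]:\tau(n)\text{ divides }\lambda(n)-\lambda(n-1)\}$.
\begin{enumerate}
\item We always have $\Lambda_0\subset\Lambda$. If $\tau(n)$ and $\tau(n+1)$ are coprime, then $\Lambda=\Lambda_0$ and the minimal positive order is exactly $2d+2$.
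\item Given any $\varphi$ and $\psi$, replace $S$ by $\varphi\diag(y_1,\ldots,y_r)\psi$ with $y_l\ne0$, which does not change $d$. Then $\tau(n)$ and $\tau(n+1)$ are coprime for all $y$ outside an algebraic hypersurface.
\item Assume that $S$ is symmetric, that the zeros of $\tau$ are simple, and that none of them lies in $\ZZ\cup(\ZZ-\omega)\cup\{-\omega/2\}$. Then $\Lambda$ consists of the $\lambda\in\CC[\theta]$ such that $\lambda(n_0-1)=\lambda(n_0+k)$ for every string $\{n_0,\ldots,n_0+k\}$.
\end{enumerate}
\end{corollary}

Algebras of the form $\Lambda_0$ were constructed by Iliev for Krall-Jacobi and Krall-Laguerre polynomials \cite{I1,I2}. He proved that in the Laguerre case they generically contain all the operators \cite[Theorem 5.3]{I2}, and that result is the model for (1). Part (3) shows that the order can drop without any reflection symmetry; Section \ref{ex} contains a positive measure for which this happens.

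\begin{theorem}\label{th3}
Assume that $a=b$ and $S_{-1}(p,q)=S_1(p(-x),q(-x))$, so that $d=2d_+$. Then
$$
\chi(n)=\det\Big(I+2\sum_{0\le k<n,\ n-k\ \mathrm{even}}\frac{\psi_+(P_k)\varphi_+(P_k)}{h_k}\Big)
$$
is a polynomial of degree $d$, and $\Lambda$ contains every $\lambda\in\CC[\theta]$ such that $\chi(n)$ divides $\lambda(n)-\lambda(n-2)$. In particular, $(q_n)_n$ are eigenfunctions of a differential operator of order $d+2$.

If $\chi(n)$ and $\chi(n+2)$ are coprime, then $\Lambda$ has no other elements and the order $d+2$ is minimal. This condition holds generically, in the sense of Corollary \ref{cor} (2) applied to $S_1$.
\end{theorem}

Particular cases of this reduction are in \cite{Ko}, \cite[Section 4.1]{DI2} and \cite{Ma}. An analogue for Krall-Hahn polynomials was proved in \cite{DI3}.

A word on the methods. The differential equation for the moment series, the argument of Lemma \ref{nofun} and, for symmetric operators, the nonlogarithmic cases of Lemma \ref{local} appear in \cite[Lemmas 3.1 and 3.2]{CS}. In place of the recurrence relation we use a bound at the logarithmic singularities, obtained from high powers of the operator, followed by a count of singularities. For Theorem \ref{th2} we combine the $\D$-operators of Dur\'an \cite{Du} with the usual representation of perturbed orthogonal polynomials by reproducing kernels (compare \cite{Ba}).

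\section{Preliminaries and proof of Theorem \ref{th1}}\label{sec2}

Let $\A$ be the algebra of operators $\sum_jf_j\partial^j$ with $f_j\in\PP_j$. Evaluation on $1,x,x^2,\ldots$ shows that a differential operator preserving every $\PP_n$ lies in $\A$. Throughout this section
$$
L=\sum_{j=0}^\rho f_j\partial^j,\qquad\rho\ge1,\quad f_\rho\ne0,\qquad Lq_n=\lambda(n)q_n.
$$
Thus $L\in\A$, and comparing leading coefficients we see that $\lambda$ is a polynomial. It is not constant, since $L$ is not a scalar. Let $q_n^*$ be the right orthogonal polynomials, and define a linear map by $L^*q_n^*=\lambda(n)q_n^*$. Since $\langle q_n,q_k^*\rangle=0$ for $n\ne k$,
\begin{equation}\label{adj}
\langle Lp,q\rangle=\langle p,L^*q\rangle,\qquad p,q\in\PP.
\end{equation}
We call a functional \emph{discrete} if it is a finite combination of the functionals $p\mapsto p^{(i)}(c)$.

\begin{lemma}\label{nofun}
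A discrete functional that vanishes on $q_n$ for all large $n$ is zero. A discrete form $S'$ such that $S'(Lp,q)=S'(p,L^*q)$ for all $p,q$ is zero.
\end{lemma}

\begin{proof}
Such a functional $\phi$ is a finite combination of the $\langle\cdot,q_k^*\rangle$, so $\phi=\langle\cdot,q\rangle$ for some $q\in\PP$. Choose a polynomial $g\ne0$ with $\phi(g\PP)=0$ and $S(g\PP,\cdot)=0$. Then $0=\phi(g\bar g\bar q)=\int|gq|^2d\mu$, and hence $q=0$.

The functionals $S'(\cdot,q)$ form a finite dimensional space invariant under $\phi\mapsto\phi\circ L$. If it were not zero, it would contain some $\phi\ne0$ with $\phi\circ L=c\phi$. Then $(\lambda(n)-c)\phi(q_n)=0$ for all $n$, against the first assertion.
\end{proof}

\subsection*{The moment series}
For $f\in\CC((1/x))$ let $\res f$ be the coefficient of $1/x$. A series $f$ is a polynomial if and only if $\res(pf)=0$ for all $p\in\PP$. Moreover $\res(fLp)=\res(pL^tf)$, where $L^t=\sum_j(-\partial)^jf_j\in\A$. The discrete functionals are those of the form $p\mapsto\res(pf)$ with $f$ rational.

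Let $F=\sum_k\mu_kx^{-k-1}$, where $\mu_k$ are the moments of $\mu$. This series is not rational, because $\int|g|^2d\mu>0$ for every polynomial $g\ne0$. We can write
$$
\langle p,q\rangle=\res\big(p\,(qF+\Phi q)\big),
$$
where $\Phi:\PP\to\CC(x)$ is a linear map of finite rank. So \eqref{adj} says that
\begin{equation}\label{basic}
L^t(qF)-(L^*q)F+L^t\Phi q-\Phi L^*q\in\PP,\qquad q\in\PP.
\end{equation}
The $(\rho-1)$-fold commutator of $L^t$ with $x$ has order exactly one, and it is a combination of operators $x^iL^tx^j$. By \eqref{basic} it maps $F$ into $\CC(x)F+\CC(x)$. Hence $F$ solves an equation
\begin{equation}\label{ode}
y'=Ry+Q,\qquad R,Q\in\CC(x).
\end{equation}
Since $F$ is not rational, $R$ and $Q$ are determined by $F$. In particular, they are real.

Using \eqref{ode} to eliminate derivatives, we find a differential operator $C$ with rational coefficients such that
$$
L^t(qy)=\Big(\sum_j(-\partial-R)^j(f_jq)\Big)y+Cq
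$$
for every solution $y$ of \eqref{ode}, formal or analytic. Take $y=F$ and compare with \eqref{basic}. If $w\ne0$ is a local solution of $w'=Rw$, we get
\begin{gather}
L^*=\sum_j(-\partial-R)^jf_j=w^{-1}L^tw,\label{star}\\
Cq=L^t(qy)-(L^*q)y,\qquad Cq+L^t\Phi q-\Phi L^*q\in\PP.\label{conc}
\end{gather}
Thus $L^*$ is a differential operator, and so $L^*\in\A$. Its coefficient of $\partial^{\rho-1}$ is $(-1)^\rho(\rho f_\rho'+\rho Rf_\rho-f_{\rho-1})$, which gives
\begin{equation}\label{Rf}
Rf_\rho\in\PP.
\end{equation}

We attach an integer $k_c$ to each $c\in\CC$. If $R$ has a pole of order $k\ge2$ at $c$, put $k_c=k$. Otherwise, put $k_c=0$ if all the solutions of \eqref{ode} near $c$ are meromorphic at $c$, and $k_c=1$ if not. Put also $k_\infty=\max(\deg R+1,0)$, where $\deg R$ is the degree of the numerator minus that of the denominator.

\begin{lemma}\label{local}
We have $\ord_cf_\rho\ge k_c\rho/2$ for every $c\in\CC$, and $\deg f_\rho\le(2-k_\infty)\rho/2$.
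\end{lemma}

The proof is in the Appendix.

\begin{lemma}\label{count}
Let $A=\prod_{c\in\CC}(x-c)^{k_c}$. Then $\deg A=2-k_\infty$, and $f_\rho^2$ is a constant multiple of $A^\rho$. Moreover $R=B/A$ with $B\in\PP_1$, and $\deg B=1$ if $\deg A<2$.
\end{lemma}

\begin{proof}
We claim that $k_\infty+\deg A\ge2$. Suppose not.

If $k_\infty=0$, then $R=O(1/x)$. So infinity is at worst a regular singular point of \eqref{ode}, and the formal solution $F$ converges for large $|x|$. There is $c\in\CC$ such that $k_c\le1$ and $k_{c'}=0$ for all $c'\ne c$. Hence $F$ continues meromorphically along every path in $\CC\setminus\{c\}$. It is single valued, because it is so along a large circle. Its poles are among those of $R$ and $Q$. Since $R$ has at most a simple pole at $c$, $F$ grows at most like a power there. Therefore $F$ is rational, which is false.

If $k_\infty=1$, then $k_c=0$ for all $c\in\CC$. Being a difference of solutions, $w$ is meromorphic in $\CC$. So $w$ is $e^{\kappa x}$ times a rational function, with $\kappa\ne0$. The function $Q/w=(y/w)'$ has no residues, and integration by parts gives a primitive of it which is $e^{-\kappa x}$ times a rational function. Hence \eqref{ode} has a rational solution $y_0$. Comparing leading terms in $(F-y_0)'=R(F-y_0)$ we get $F=y_0$, which is again false.

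The claim and Lemma \ref{local} give
$$
\frac\rho2\deg A\le\sum_c\ord_cf_\rho=\deg f_\rho\le\frac\rho2(2-k_\infty)\le\frac\rho2\deg A.
$$
So equality holds throughout, and $\ord_cf_\rho=k_c\rho/2$ for all $c$. By \eqref{Rf}, $R$ has poles only at points with $k_c\ge1$, and their orders are at most $k_c$. Thus $B=AR$ is a polynomial. The assertions about its degree follow from the definition of $k_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The implication (2)$\Rightarrow$(1) is classical when there are no discrete terms. Otherwise it is due to \cite{DI1,DI2}, and it also follows from Remark \ref{remlag} and Corollary \ref{cor} (1) below. We prove (1)$\Rightarrow$(2) in two steps.

\medskip
\noindent\textit{First step: the measure.}
The polynomials $A$ and $B$ are real, since $R$ and $Q$ are. Choose a real polynomial $g\ne0$ with $gAQ\in\PP$. Then $g(AF'-BF)\in\PP$, that is,
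\begin{equation}\label{pearson}
\int\big((gAp)'+gBp\big)d\mu=0,\qquad p\in\PP.
\end{equation}
For $p=x^k$ this is a recurrence of fixed length for the moments, with coefficients $O(k)$. By Lemma \ref{count}, the coefficient of the highest moment $\mu_{k+\deg g+1}$ is bounded away from zero for large $k$. Hence $|\mu_k|\le c^{k+1}k!$ for some $c$, and $\int\cosh(\epsilon x)d\mu<\infty$ for some $\epsilon>0$. Therefore \eqref{pearson} holds for $p=e^{itx}$, first for small $t$ and then, by analyticity, for all real $t$. This means that $g(A\mu'-B\mu)=0$ as a distribution.

Let $w$ be a positive solution of $w'=Rw$ on $\RR\setminus\{A=0\}$. We have shown that $\mu$ is the sum of finitely many atoms and a measure $w_0\,dx$, where $w_0/w$ is locally constant off the zeros of $gA$.

Let $c$ be real with $A(c)\ne0$, and let $s$ be the jump of $w_0$ at $c$. The distribution $Aw_0'-Bw_0$ has finite support and equals $A(c)s\delta_c$ near $c$. So the moment series $F_0$ of $w_0$ solves $y'=Ry+Q_0$, where $Q_0$ is rational with polar part $s/(x-c)$ at $c$. Since $F-F_0$ is rational and $k_c=0$, the solutions of this equation are meromorphic at $c$. Hence $Q_0/w$ has no residue at $c$, and $s=0$.

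Thus $w_0/w$ is constant on each component of $\RR\setminus\{A=0\}$. Now $w_0$ is not zero and has finite moments. If $\deg A=2$, then $w$ behaves like a power of $|x|$ at infinity, so $w_0$ vanishes on the unbounded components. Hence $A$ has two distinct real zeros and $w_0$ is a Jacobi weight. If $\deg A=1$, we may take $w=|x-c|^ae^{\kappa x}$ with $\kappa\ne0$, and $w_0$ is a Laguerre weight. If $\deg A=0$, then $w_0$ is a Hermite weight.

\medskip
\noindent\textit{Second step: the discrete part.}
Moving the atoms into $S$, we may assume that $\mu$ is a classical weight. Its Pearson equation then gives $AF'-BF\in\PP$, that is, $AQ\in\PP$.

Let $\Gamma_c(p,q)$ be the residue of $p\,Cq$ at $c$. This is a discrete form at $c$, and by \eqref{conc}
$$
\sum_c\Gamma_c(p,q)+S(Lp,q)-S(p,L^*q)=0.
$$
Write $S=\sum S_{c,c'}$, where $S_{c,c'}$ involves derivatives of $p$ at $c$ and of $q$ at $c'$. Such a decomposition is unique, by Hermite interpolation. Since $L$ and $L^*$ are differential operators, we obtain
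$$
S_{c,c'}(Lp,q)=S_{c,c'}(p,L^*q)
$$
if $c\ne c'$, and also if $c=c'$ and $\Gamma_c=0$. In all these cases $S_{c,c'}=0$ by Lemma \ref{nofun}.

By the first identity in \eqref{conc}, $\Gamma_c=0$ whenever \eqref{ode} has a solution holomorphic at $c$. This is so if $A(c)\ne0$. At an endpoint $c$ with exponent $\gamma$, the equation reads
$$
(x-c)y'=(\gamma+O(x-c))y+(\text{holomorphic}).
$$
If $\gamma\notin\NN$ it has a power series solution, which converges because the singularity is regular. So only the terms allowed in (2) can occur.
\end{proof}

\section{Kernels and $\D$-operators}\label{sec3}

We first compute $L_\lambda$ in the unperturbed orthogonal basis. Let $(p_n)_n$ be orthogonal with respect to $\mu$, with squared norms $h_n$, and let $S(p,q)=\varphi(p)\psi(q)$. Put $\varphi_n=\varphi(p_n)$, $\psi_n=\psi(p_n)$ and
$$
T_n=I+\sum_{k<n}\frac{\psi_k\varphi_k}{h_k}.
$$
The Gram determinant of $p_0,\ldots,p_{n-1}$ for \eqref{form} is $h_0\cdots h_{n-1}\det T_n$. Hence $T_n$ is invertible. As before, $L_\lambda^*$ is defined by $L_\lambda^*q_n^*=\lambda(n)q_n^*$.

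\begin{lemma}\label{matrix}
For any sequence $\lambda$, put $Z_n=\lambda(0)I+\sum_{j=1}^n(\lambda(j)-\lambda(j-1))T_j^{-1}$. Then
\begin{gather}
L_\lambda p_n=\lambda(n)p_n-\sum_{k<n}\varphi_n(Z_n-Z_k)\psi_k\frac{p_k}{h_k},\label{Lmat}\\
\varphi(L_\lambda p_n)=\varphi_nZ_n,\qquad\psi(L_\lambda^*p_n)=Z_n\psi_n.\label{Lphi}
\end{gather}
\end{lemma}

\begin{proof}
Consider the column of polynomials $K_j=\sum_{k<j}\psi_kp_k/h_k$. It satisfies $\varphi(K_j)=T_j-I$. For $k<j\le n$ we have $\langle K_j,p_k\rangle=T_j\psi_k$ and $\langle p_n,p_k\rangle=\varphi_n\psi_k$. Hence $\Pi_jp_n=\varphi_nT_j^{-1}K_j$, where $\Pi_j$ is the projection onto $\PP_{j-1}$ along the span of $q_j,q_{j+1},\ldots$ Evaluating on $q_0,\ldots,q_n$ we see that
$$
L_\lambda=\lambda(n)-\sum_{j=1}^n(\lambda(j)-\lambda(j-1))\Pi_j\quad\text{on }\PP_n.
$$
This gives \eqref{Lmat}. Since $\varphi(\Pi_jp_n)=\varphi_n(I-T_j^{-1})$, it also gives the first identity in \eqref{Lphi}. The second one is the first for the transposed form.
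\end{proof}

\begin{remark}\label{remlag}
For the form \eqref{lag} with $a\in\NN$, let $p_n$ be the Laguerre polynomials. Then $h_n=(n+1)_a$ and $p_n^{(i)}(0)=(-1)^i\binom{n+a}{a+i}$, so $\varphi_n$, $\psi_n/h_n$ and $T_n$ are polynomials in $n$. If $\lambda(n)-\lambda(n-1)=\det T_n$, the coefficient of $p_k$ in the sum \eqref{Lmat} is a polynomial in $n$ and $k$. Since $p_n'=-\sum_{k<n}p_k$, the operator $L_\lambda$ lies in the algebra generated by $\partial$ and the Laguerre operator. This recovers the existence theorem of \cite{DI1}.
\end{remark}

From now on we consider the form \eqref{jac}, with $p_n=P_n$. Recall that
$$
h_n=\frac{2^\omega\Gamma(n+a+1)\Gamma(n+b+1)}{(2n+\omega)\,n!\,\Gamma(n+\omega)}.
$$
One of the two $\D$-operators for the Jacobi polynomials (see \cite[Lemma A.7]{Du} or \cite[Section 3]{DI2}) is given, in our normalization, by the identity
\begin{equation}\label{Dop}
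\Big(\frac\omega2+(x+1)\partial\Big)P_n=\frac{\Gamma(n+b+1)}{\Gamma(n+\omega)}\sideset{}{'}\sum_{k\le n}\frac{(2k+\omega)\Gamma(k+\omega)}{\Gamma(k+b+1)}P_k.
\end{equation}
The prime means that the term $k=n$ is halved. If $a\in\NN$, then $(n+1)_a(n+b+1)_a$ is invariant under $n\mapsto-n-\omega$, so it equals $Y(\theta_n)$ for a polynomial $Y$. Put
$$
\G_+=\frac1{2^\omega a!^2}\Big(\frac\omega2+(x+1)\partial\Big)Y(D).
$$
If $b\in\NN$, define $\G_-$ in the same way, exchanging $a$ and $b$ in $Y$ and in the constant, and replacing $x+1$ by $x-1$. From \eqref{Dop} and its image under $x\mapsto-x$ we get
\begin{equation}\label{Gop}
\G_\pm P_n=\sideset{}{'}\sum_{k\le n}P_n(\pm1)P_k(\pm1)\frac{P_k}{h_k}.
\end{equation}

We turn to the matrix $T(n)=J^nT_nJ^n$ in \eqref{defT}. By \eqref{uv},
\begin{equation}\label{recT}
JT(n+1)J=T(n)+W(n),\qquad W(n)=\frac{E(n)v(\theta_n)u(\theta_n)E(n)}{h_n}.
\end{equation}
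For any matrix $X$, the blocks of $EXE/h_n$ are those of $X$ multiplied, up to nonzero constants, by the following polynomials:
\begin{equation}\label{blocks}
\begin{aligned}
&(2n+\omega)(n+1)_a(n+b+1)_a&&\text{(first diagonal block)},\\
&(2n+\omega)(n+1)_b(n+a+1)_b&&\text{(second diagonal block)},\\
&(2n+\omega)(n+1)_{a+b}&&\text{(off-diagonal blocks)}.
\end{aligned}
\end{equation}
Thus $W$ is a polynomial, and $W(n)$ has rank at most one for every $n\in\CC$. Put $H=J^\omega$ if $r_+r_->0$, in which case $\omega$ is a positive integer, and $H=I$ otherwise.

\begin{lemma}\label{lemT}
The matrix $T(n)$ is a polynomial in $n$, and $T(1-\omega-n)=HT(n)H$. If $r_+r_->0$, it is block diagonal at $n=0,-1,\ldots,1-\omega$. Moreover $\deg\tau=2d$.
\end{lemma}

This proof is also in the Appendix.

\section{The algebra of operators for the discrete Jacobi-Sobolev polynomials}

We write $\nabla\lambda(n)=\lambda(n)-\lambda(n-1)$. The map $Z\mapsto Z(n)-JZ(n-1)J$ acts as $z(n)-z(n-1)$ on the diagonal blocks and as $z(n)+z(n-1)$ on the others. Hence it is surjective on polynomial matrices, and its kernel on rational matrices consists of the constant block diagonal matrices.

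\begin{lemma}\label{lemZ}
Let $\lambda\in\CC[\theta]$ and let $Z$ be a rational solution of \eqref{eqZ}.
\begin{enumerate}
\item The matrices $EZE^{-1}$ and $E^{-1}ZE$ are invariant under $n\mapsto-n-\omega$.
\item If $r_+r_->0$, assume that $Z$ has no pole at $0,-1,\ldots,-\omega$ and that $\nabla\lambda\,T^{-1}$ is block diagonal at $0,-1,\ldots,1-\omega$. Then these two matrices have no poles other than those of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z^\sharp(n)=JHZ(-n-\omega)HJ$. By Lemma \ref{lemT} and the identity $\nabla\lambda(1-\omega-n)=-\nabla\lambda(n)$, the matrix $Z^\sharp$ also solves \eqref{eqZ}. So $Z^\sharp-Z$ is constant and block diagonal. The involution $\sharp$ both fixes it and changes its sign, whence $Z^\sharp=Z$.

If $r_+r_-=0$, then $E$ is scalar and we are done. Otherwise, under $n\mapsto-n-\omega$ the diagonal blocks of $Z$ are invariant and its off-diagonal part $Z_o$ is multiplied by $(-1)^{a+b}$. Suppose for instance that $a\ge b$. Conjugation by $E$ multiplies or divides the blocks of $Z_o$ by a constant multiple of $(n+b+1)_{a-b}$. This polynomial acquires the same sign, which proves (1).

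In (2), equation \eqref{eqZ} gives $Z_o(-j)=(-1)^jZ_o(0)$ for $0\le j\le\omega$. On the other hand $Z_o(-\omega)=(-1)^{\omega-1}Z_o(0)$. So $Z_o$ vanishes at $0,-1,\ldots,-\omega$. These points include the zeros of $(n+b+1)_{a-b}$, which are simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Given a polynomial row $\tilde u$ and a polynomial column $\tilde v$, define the differential operator
$$
\G[\tilde u,\tilde v]=\sum_{l=1}^r\big(\tilde v_l(D)\G_lu_l(D)-v_l(D)\G_l\tilde u_l(D)\big),
$$
where $\G_l=\G_+$ for $l\le r_+$ and $\G_l=\G_-$ for $l>r_+$. Suppose that, for some constant matrix $Z_*$ and all $n\ge0$,
\begin{equation}\label{key}
\varphi_n(Z_n+Z_*)=\tilde u(\theta_n)E(n)J^n,\qquad(Z_n+Z_*)\psi_n=J^nE(n)\tilde v(\theta_n).
\end{equation}
Then \eqref{uv}, \eqref{Gop} and \eqref{Lmat} give
\begin{equation}\label{diff}
\G[\tilde u,\tilde v]P_n=\sideset{}{'}\sum_{k\le n}\varphi_n(Z_k-Z_n)\psi_k\frac{P_k}{h_k}=L_\lambda P_n-\lambda(n)P_n.
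\end{equation}

\medskip
\noindent\textit{First step: sufficiency.}
Write $\lambda(n)=f(\theta_n)$. By Lemma \ref{lemZ} (1) there are polynomials $\tilde u,\tilde v$ with
$$
u(\theta_n)EZE^{-1}=\tilde u(\theta_n),\qquad E^{-1}ZEv(\theta_n)=\tilde v(\theta_n).
$$
The matrix $Z$ is regular at large integers, and $\tau$ has no zero in $\NN$. So \eqref{eqZ} shows that $Z$ has no pole in $\NN$, and that $J^nZ(n)J^n-Z_n$ is a constant matrix $Z_*$. Hence \eqref{key} holds, and
\begin{equation}\label{oper}
L_\lambda=f(D)+\G[\tilde u,\tilde v].
\end{equation}

\medskip
\noindent\textit{Second step: necessity.}
Let $L_\lambda$ be a differential operator, which we may assume to have order $\rho\ge1$. By \eqref{star}, so is $L_\lambda^*$. Hence the functionals $\varphi_\pm\circ L_\lambda$ and $\psi_\pm\circ L_\lambda^*$ are supported at $\pm1$. By \eqref{der} and \eqref{Lphi}, the identities \eqref{key} hold with $Z_*=0$ for some polynomials $\tilde u,\tilde v$.

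By \eqref{diff}, the differential operator $L_\lambda-\G[\tilde u,\tilde v]$ maps $P_n$ to $\lambda(n)P_n$, so it commutes with $D$. If an operator of order $k$ in $\A$ commutes with $D$, its leading coefficient $g$ satisfies $(x^2-1)g'=kxg$. Then $k$ is even, and subtracting a multiple of $D^{k/2}$ lowers the order. So our operator is a polynomial in $D$, and $\lambda\in\CC[\theta]$.

The sequence $Z(n)=J^nZ_nJ^n$ satisfies \eqref{eqZ} for $n\ge1$. It suffices to show that it agrees with a rational matrix for large $n$, since by \eqref{key} that matrix has the required properties. Consider the polynomial rows
$$
c_j(n)=u(\theta_{n-j})E(n-j)J^j=\varphi_{n-j}J^n,\qquad j\ge0.
$$
By \eqref{key}, $c_0Z$ is a polynomial. By \eqref{eqZ}, $Z(n)-J^jZ(n-j)J^j$ is rational for $n\ge j$. Hence each $c_jZ$ is rational for large $n$, and it is enough to prove that $c_0,\ldots,c_{r-1}$ are independent over $\CC(n)$.

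If they are not, take a relation among $c_0,\ldots,c_k$ with $k<r$ minimal. Since $c_{j+1}(n)=c_j(n-1)J$, minimality forces the coefficient of $c_0$ to be nonzero. So for large $n$ the row $\varphi_n$ is a combination of the $k$ preceding ones. Therefore all $\varphi_n$ with $n$ large lie in a proper subspace of $\CC^r$, and a nontrivial combination of the entries of $\varphi$ vanishes on these $P_n$. This contradicts Lemma \ref{nofun}, applied to the Jacobi weight.

\medskip
\noindent\textit{Third step: the order.}
For the Jacobi weight $R=O(1/x)$, so $k_\infty=0$. Lemma \ref{count} gives $\deg f_\rho=\rho$. Since $\lambda(n)$ is the coefficient of $x^n$ in $L_\lambda x^n$, it has degree $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) If $\lambda\in\Lambda_0$, then $\nabla\lambda\,T^{-1}=(\nabla\lambda/\tau)\adj T$ is a polynomial, and \eqref{eqZ} has a polynomial solution. By Lemma \ref{lemT}, Lemma \ref{lemZ} (2) applies. Hence $\lambda\in\Lambda$.

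Assume now that $\tau(n)$ and $\tau(n+1)$ are coprime, and take $\lambda\in\Lambda$ and $Z$ as in Theorem \ref{th2}. By \eqref{blocks}, $WZ=Ev\tilde uE/h_n$ is a polynomial. If $Z$ has poles, choose one, $n_0$, such that $n_0-1$ is not a pole. By \eqref{eqZ}, $T(n)Z(n)$ is regular at $n_0$. By \eqref{recT}, so is $JT(n+1)JZ(n)$. One of $T(n_0)$ and $T(n_0+1)$ is invertible, which is a contradiction. So $Z$ is a polynomial, and hence so is $(\nabla\lambda/\tau)\adj T$.

At a zero of $\tau$, the matrix $T$ differs from an invertible one by a matrix of rank at most one, by \eqref{recT}. So $\adj T$ does not vanish there, and $\tau$ divides $\nabla\lambda$.

Finally, comparing degrees we see that $\nabla$ maps $\CC[\theta]$ onto the polynomials that change sign under $n\mapsto1-\omega-n$. Since $\tau$ is invariant under this map, the nonconstant elements of $\Lambda_0$ have precisely the degrees $2d+2,2d+4,\ldots$

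(2) The new determinant is $\tau(n;y)=\det(I+(T(n)-I)\diag(y))$. It has degree at most one in each $y_l$, and $\tau(n;0)=1$. Suppose that $g\in\CC[n,y]$ is a nonconstant common factor of $\tau(n;y)$ and $\tau(n+1;y)$. We can normalize $g(n;0)=1$, so $g$ involves some $y_l$. The two cofactors then do not involve $y_l$, and they equal $1$ at $y=0$. Differentiating in $y_l$ at $y=0$ we get $T_{ll}(n)=T_{ll}(n+1)$. This says that $W_{ll}=0$, which is false because $u_l,v_l\ne0$.

By Gauss's lemma the two polynomials are coprime in $\CC(y)[n]$. So the ideal they generate in $\CC[n,y]$ contains a nonzero polynomial in $y$ alone, and its zeros form the required hypersurface.

(3) Changing the factorization of $S_{\pm1}$ conjugates $T$, so we may take $\psi=\varphi^T$. Then $T$ is symmetric and $W=c^Tc/h_n$, where $c=uE$. By the hypothesis and \eqref{blocks}, at each zero of $\tau$ the matrix $E$ is invertible, and the rational function $1/h_n$ is finite and nonzero. From \eqref{recT},
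$$
\tau(n+1)=\tau(n)+c(n)\adj T(n)\,c(n)^T/h_n.
$$
Fix a string $\{n_0,\ldots,n_0+k\}$. Since the zeros are simple, the kernel of $T(n_0+j)$ is spanned by one vector $\xi_j$, and $\adj T(n_0+j)$ is a nonzero multiple of $\xi_j\xi_j^T$. Therefore
\begin{equation}\label{cxi}
c(n_0+j)\xi_j=0\quad(0\le j<k),\qquad c(n_0+k)\xi_k\ne0.
\end{equation}
By \eqref{recT} we can take $\xi_{j+1}=J\xi_j$ for $j<k$. For such $j$ the function $\xi_j^TW(n)\xi_j$ vanishes to second order at $n_0+j$. So the number $\eta=\xi_j^TT'(n_0+j)\xi_j$ does not depend on $j$. Since $\tau'=\operatorname{tr}(T'\adj T)$, we have $\eta\ne0$, and the residue of $T^{-1}$ at $n_0+j$ is $\xi_j\xi_j^T/\eta$.

Consequently, a rational solution of \eqref{eqZ} which is regular at $n_0-1$ has at $n_0+j$ the polar part
\begin{equation}\label{polar}
\frac{\lambda(n_0+j)-\lambda(n_0-1)}{\eta\,(n-n_0-j)}\,\xi_j\xi_j^T,\qquad0\le j\le k.
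\end{equation}
If $\lambda\in\Lambda$, then $cZ$ is a polynomial. Go through the strings of each class modulo $\ZZ$ from left to right. The matrix $Z$ is regular to the left of the first string, and \eqref{cxi} and \eqref{polar} force $\lambda(n_0+k)=\lambda(n_0-1)$. Then $Z$ is regular from $n_0+k$ until the next string, and the argument can be repeated.

Conversely, suppose that these equalities hold. The sum of all the fractions \eqref{polar} solves \eqref{eqZ} up to a polynomial, so adding a polynomial to it we get a solution $Z$. By \eqref{cxi}, $cZE^{-1}$ and $E^{-1}Zc^T$ are regular at the zeros of $\tau$. By Lemmas \ref{lemT} and \ref{lemZ} (2) they are regular elsewhere. Hence $\lambda\in\Lambda$.
\end{proof}

\begin{remark}\label{finite}
Since $\Lambda_0\subset\Lambda$, only polynomials $\lambda$ of degree at most $2d$ have to be tested in Theorem \ref{th2}. Let $\ell\ge0$ be the largest integer which is a difference of two zeros of $\tau$. By \eqref{eqZ}, if $n_0$ is a pole of $Z$, then $\tau$ vanishes at $n_0+i$ for some integer $i\ge1$. Iterating \eqref{eqZ} to the left, we conclude that $Z(n)\prod_{j=0}^{\ell-1}\tau(n-j)$ is a polynomial. Its degree is bounded by comparing polynomial parts in \eqref{eqZ}. So the conditions of Theorem \ref{th2} form a finite homogeneous linear system.
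\end{remark}

\begin{proof}[Proof of Theorem \ref{th3}]
Even and odd polynomials are orthogonal to each other, and on each of these two spaces $S=2\varphi_+\psi_+$. The proof of Lemma \ref{matrix} applies to each of the bases $P_0,P_2,\ldots$ and $P_1,P_3,\ldots$ In it, $T_n$ is replaced by the matrix $U_n$ whose determinant defines $\chi(n)$.

Let $W_+$ be the first diagonal block of $W$, and let $U$ be the polynomial with
$$
U(n+2)-U(n)=2W_+(n),\qquad U(0)=I.
$$
Since $W_+(-n-\omega)=-W_+(n)$, the difference $U(2-\omega-n)-U(n)$ is constant. It vanishes at $n=1-\omega/2$, so it is zero. Now $\omega=2a+1$, and $W_+$ vanishes at $-1,\ldots,-2a$ by \eqref{blocks}. Hence $U(1)=U(-2a)=U(0)=I$, and $U_n=U(n)$ for both parities of $n$. The degree computation in Lemma \ref{lemT}, for a single block, gives $\deg\chi=2d_+=d$.

Let $\lambda(n)=f(\theta_n)$ be such that $\chi$ divides $\lambda(n)-\lambda(n-2)$. Then
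\begin{equation}\label{eqZ2}
Z(n)-Z(n-2)=(\lambda(n)-\lambda(n-2))U(n)^{-1}
\end{equation}
has a polynomial solution. The polynomial $Z(-n-\omega)$ is another solution, which agrees with $Z$ at $-\omega/2$. So the entries of $Z$ belong to $\CC[\theta]$. With $u_+,v_+$ the first blocks of $u,v$, write
$$
u_+(\theta_n)(Z(k)-Z(n))v_+(\theta_k)=\sum_{i,j}\gamma_{ij}\theta_n^i\theta_k^j.
$$
The number $P_n(1)P_k(1)+P_n(-1)P_k(-1)$ equals $2P_n(1)P_k(1)$ if $n-k$ is even, and $0$ otherwise. Hence \eqref{Lmat} and \eqref{Gop} give
$$
L_\lambda=f(D)+\sum_{i,j}\gamma_{ij}D^j(\G_++\G_-)D^i,
$$
and $\lambda\in\Lambda$. The differences $\lambda(n)-\lambda(n-2)$, $\lambda\in\CC[\theta]$, are exactly the polynomials that change sign under $n\mapsto2-\omega-n$, while $\chi$ is invariant. By Theorem \ref{th2}, the positive orders obtained in this way are $d+2,d+4,\ldots$

Conversely, let $\lambda\in\Lambda$, so that $\lambda\in\CC[\theta]$. By \eqref{Lphi} for the even polynomials, \eqref{eqZ2} has a solution on the even integers $n\ge0$ for which $u_+(\theta_n)Z(n)$ is a polynomial. The entries of $u_+$ are linearly independent polynomials, so the rows $u_+(\theta_n)$ with $n$ even and large span $\CC^{r_+}$. Hence the second step in the proof of Theorem \ref{th2}, with $c_j(n)=u_+(\theta_{n-2j})$, shows that $Z$ is rational for large even $n$. The proofs of Corollary \ref{cor} (1) and (2) now apply with $T$, $W$, $J$ and the shift by $1$ replaced by $U$, $2W_+$, $I$ and the shift by $2$. They give the remaining assertions.
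\end{proof}

\subsection{Examples}\label{ex}
\

\noindent
1. In Theorem \ref{th3}, let $S_1(p,q)=\sum_{i,j<m}N_{ij}p^{(i)}(1)q^{(j)}(1)$ with $(N_{ij})$ invertible. Then $d_+=m(a+m)$. The order given by the general theorem of \cite{DI2} is $4m(a+m)+2$. Ours is $2m(a+m)+2$, and it is generically minimal. For $m=1$ and $m=2$ these are the orders $2a+4$ of \cite{Ko} and $4a+10$ of \cite{Ma}.

\medskip
\noindent
2. For $0<c<1$, $c\ne1/2$, consider on $[-1,1]$ the positive measure
$$
(1-x)\,dx+\frac4{1-c^2}\,\delta_{-1}+\frac8{c^2(1-c^2)}\,\delta_1.
$$
Here $a=1$, $b=0$ and $d=3$, so the operators of \cite{KK,DI2} have order at least $8$. We have $h_n=2/(n+1)$. With $z=n(n+1)$, a direct computation shows that $\tau$ is a constant multiple of
$$
(z-c^2+c)(z-c^2-c)(z-1+c^2).
$$
Corollary \ref{cor} (3) applies. The strings are $\{c-1,c\}$, $\{-c-1,-c\}$ and the two single points where $z=1-c^2$. Writing $\nabla\lambda=(2n+1)g(z)$, the conditions become
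$$
g(z)=(z-1+c^2)g_1(z),\qquad(c+1)g_1(c^2+c)+(c-1)g_1(c^2-c)=0.
$$
No nonzero constant $g_1$ satisfies them, but $g_1=z-1-c^2$ does. So the minimal order is $6$, although the measure is not symmetric.

\appendix
\section*{Appendix}

\subsection*{Proof of Lemma \ref{local}}
For a finite point we may assume that $c=0$, and there is nothing to prove if $k_0=0$. At infinity there is nothing to prove if $k_\infty=0$. By \eqref{star}, $L^*$ is obtained from $L^t$ by replacing $\partial$ with $\partial+R$. Both operators belong to $\A$.

\medskip
\noindent\textit{Case 1: $k=k_0\ge2$.}
Let $R\sim\kappa x^{-k}$, $\kappa\ne0$. Give $x^i\partial^j$ the weight $kj-i$. The commutator of $\partial$ and $x^i$ has smaller weight than their product. So the parts of top weight multiply as if $\partial$ were a commuting variable $\xi$.

If $e$ is the top weight of $L^t$, its top part is $x^{-e}\sigma(z)$, where $z=x^k\xi$ and $\sigma$ is a nonzero polynomial of degree at most $\rho$. The top part of $L^*$ is then $x^{-e}\sigma(z+\kappa)$. Both operators have polynomial coefficients, so $z^j$ can occur only if $kj\ge e$. Thus $\sigma$ vanishes to order at least $e/k$ at both $0$ and $\kappa$, whence $e\le k\rho/2$. Since $e\ge k\rho-\ord_0f_\rho$, the bound follows.

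\medskip
\noindent\textit{Case 2: $k=k_\infty\ge1$.}
Let $R\sim\kappa x^{k-1}$ at infinity, and give $x^i\partial^j$ the weight $i+(k-1)j$. Commutators again lower the weight. The top parts of $L^t$ and $L^*$ are $x^e\sigma(z)$ and $x^e\sigma(z+\kappa)$, with $z=x^{1-k}\xi$. In $\A$ we have $i\le j$, so again $z^j$ can occur only if $kj\ge e$. As before $e\le k\rho/2$, and now $e\ge\deg f_\rho+(k-1)\rho$.

\medskip
\noindent\textit{Case 3: $k_0=1$.}
Here $w=x^\gamma(1+O(x))$ for some $\gamma\in\CC$. Let $e$ be the largest value of $j-i$ among the terms $x^i\partial^j$ of $L^t$. Since $e\ge\rho-\ord_0f_\rho$, it is enough to show that $2e\le\rho$, and we may assume that $e>0$. There is a nonzero polynomial $\sigma$ of degree at most $\rho$ with
$$
L^tx^s=\sigma(s)x^{s-e}+\cdots,\qquad L^*x^s=\sigma(s+\gamma)x^{s-e}+\cdots,
$$
where the dots stand for higher powers of $x$. Both operators preserve $\PP$, so $\sigma$ vanishes on $X=\{0,\ldots,e-1\}$ and on $X+\gamma$. If $\gamma\notin\ZZ$ these sets are disjoint, and we are done.

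Let $\gamma\in\ZZ$. Then \eqref{ode} has a solution
$$
y=w\int Q/w=\eta\,w\log x+y_0,
$$
where $y_0$ is meromorphic at $0$, say with a pole of order at most $\nu\ge0$. Since $k_0=1$, we have $\eta\ne0$. By \eqref{star} and \eqref{conc}, for $q\in\PP$ the function $\eta\,[L^t,\log x](qw)$ has the same polar part at $0$ as
$$
-L^t(qy_0)+(L^*q)y_0-L^t\Phi q+\Phi L^*q.
$$
Consider the polar parts of these four terms as linear maps of $q$. The first vanishes on $x^\nu\PP$, and the second takes values in a space of dimension $\nu$. So their sum has rank at most $2\nu+2\operatorname{rank}\Phi$.

On the other hand, differentiating $L^tx^s$ with respect to $s$ gives
$$
[L^t,\log x]x^s=\sigma'(s)x^{s-e}+\cdots.
$$
If $s\in X$, $s\ge\gamma$ and $\sigma'(s)\ne0$, then $q=x^{s-\gamma}$ produces a pole of order exactly $e-s$. Polar parts of different orders are linearly independent. Hence all the elements of $X$ are multiple zeros of $\sigma$, with at most
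$$
C_0=|\gamma|+2\nu+2\operatorname{rank}\Phi
$$
exceptions. This gives $2(e-C_0)\le\rho$.

The constant $C_0$ depends only on $\mu$ and $S$. So we may apply this inequality to $L^N$, which has the same eigenfunctions as $L$. For $L^N$ the numbers $\rho$ and $e$ become $N\rho$ and $Ne$, because $\prod_{i<N}\sigma(s-ie)$ is not the zero polynomial. Thus $2(Ne-C_0)\le N\rho$ for all $N\ge1$, and $2e\le\rho$. \qed

\subsection*{Proof of Lemma \ref{lemT}}
By \eqref{blocks}, under $n\mapsto-n-\omega$ the diagonal blocks of $W$ change sign, and its off-diagonal part $W_o$ is multiplied by $(-1)^\omega$.

By \eqref{recT}, each diagonal block $X$ of $T$ is an indefinite sum of a polynomial, and so it is a polynomial. The difference $X(1-\omega-n)-X(n)$ is constant and vanishes at $n=(1-\omega)/2$. Hence it is zero.

For the off-diagonal part, let $X$ be the unique polynomial solution of $X(n+1)+X(n)=-W_o(n)$. By uniqueness, $X(1-\omega-n)=(-1)^\omega X(n)$. Since $W_o$ vanishes at $-1,\ldots,1-\omega$, we also have $X(-j)=(-1)^jX(0)$ for $0\le j\le\omega-1$. Comparing the two values of $X(1-\omega)$, we get $X(0)=0$. So $X$ is the off-diagonal part of $T$, and it vanishes at $0,-1,\ldots,1-\omega$.

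It remains to compute the degree. Choose invertible block diagonal matrices $V$ and $V'$ such that, within each block, the entries of $\varphi V$ have distinct orders, and so do those of $V'\psi$. In the first block these orders form the sets $K$ and $K'$. By \eqref{der}, a functional of order $i$ corresponds in \eqref{uv} to a polynomial of degree exactly $i$.

Label the rows and columns of $V'T(n)V$ by these orders. By \eqref{blocks}, the entry $(j,i)$ of the first diagonal block has leading term
$$
\frac{\gamma_j'\gamma_i}{a+1+i+j}\,n^{2(a+1+i+j)},\qquad\gamma_i,\gamma_j'\ne0.
$$
The same holds in the second diagonal block with $b$ in place of $a$. In the off-diagonal blocks the entry $(j,i)$ has degree $a+b+1+2i+2j$.

Divide row $j$ by $n^{a+1+2j}$ and column $i$ by $n^{a+1+2i}$, with $b$ in place of $a$ for the rows and columns of the second block. As $n\to\infty$ the off-diagonal blocks tend to zero. Up to nonzero factors in their rows and columns, the diagonal blocks tend to Cauchy matrices, which are invertible. The exponents by which we have divided add up to $2d$. Hence $\deg\tau=2d$. \qed

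\end{document}
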